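\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Sharp thresholds for sparseness]{Sharp thresholds for sparseness and regularity of Navier--Stokes solutions}
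\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albritton and Bradshaw proved that Navier--Stokes data which are sparse enough in $L^p$, $p>d$, generate long-lived solutions. We determine how much sparseness is needed. First, we show that it suffices to bound two dimensionless numbers, one of which the earlier criterion required to decay like a power of the size of the data. Second, we identify the exact thresholds for these numbers, in the limit of large data, with two minimal blow-up constants. Third, in three dimensions and with an arbitrarily small smooth force, we exhibit large sparse data which blow up as soon as either number is large.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the principle, introduced by Gruji\'c~\cite{Gr}, that a Navier--Stokes flow remains regular if the region where it is intense is sparse. Albritton and Bradshaw~\cite[Theorem~1.2]{AB} turned this principle into a lower bound on the time of existence in terms of the initial data alone. Their hypotheses tie each sparseness parameter to a power of the size of the data.

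We have two aims. The first is to prove the criterion in a much larger range of parameters, which for large data reaches the exact thresholds. The second is to construct examples showing that this range cannot be enlarged.

\subsection{Sparseness and the time of existence}

Fix $d\ge3$ and $p\in(d,\infty]$. Let $\alpha=1-d/p$, and let $p'$ be the conjugate exponent. We consider mild solutions of
\begin{equation}\label{eq:NS}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla\pi=f,\qquad \dv u=0
\end{equation}
on $\R^d$, with data in the space $L^p_\sigma$ of divergence-free $L^p$ fields. \emph{Unless a force is mentioned, $f=0$.} Forces belong to $L^\infty_tL_x^{2d/3}$ and are measured by the scale-invariant norm
\[
\|f\|_*=\sup_{t>0}t^{3/4}\|f(t)\|_{2d/3}.
\]
The maximal time of existence for the datum $v$ is $T^*(v)$. For $0<T\le\infty$ we put
\[
\cG_T(v)=\sup_{0<t<T}\sqrt t\,\|u(t)\|_\infty ,
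\]
with $\cG_T(v)=\infty$ if $T^*(v)<T$. For finite $T$, we have $\cG_T(v)<\infty$ exactly when $T^*(v)>T$.

\begin{definition}[{\cite[Definition 1.1]{AB}}]
Let $\ve,\beta\in(0,1)$ and $\ell>0$. A field $u_0\in L^p$ is \emph{$(\ve,\beta,\ell)$-sparse} if, for some measurable set $S$,
\[
\|u_0\|_{L^p(S^c)}<\beta\|u_0\|_p,\qquad |S\cap B_\ell(x)|\le\ve|B_\ell|\quad\text{for all }x\in\R^d .
\]
We write $\cS=\cS(M,\ve,\beta,\ell)$ for the set of such $u_0\in L^p_\sigma$ with $\|u_0\|_p=M$.
\end{definition}

A sparse field can hide a singularity in two ways. It may oscillate rapidly about a dangerous average, which emerges once viscosity has removed the oscillations. It may also contain a small, dangerous flow inside $S$. The size of the average is governed by
\begin{equation}\label{eq:Gamma}
\Gamma=\Gamma(\ve,\beta)=
\begin{cases}
\ve^{1/p'}(1-\beta^p)^{1/p}+(1-\ve)^{1/p'}\beta,&\ve+\beta^p<1,\\
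1,&\ve+\beta^p\ge1,
\end{cases}
\end{equation}
which for $p=\infty$ means $\Gamma=\ve+(1-\ve)\beta$. It is comparable to $\beta+\ve^{1/p'}$. The room available inside $S$ is measured by the length $r=(\ve|B_\ell|)^{1/d}$. Given a time $T\in(0,\infty)$, we therefore form the dimensionless numbers
\[
N=MT^{\alpha/2},\qquad K=\Gamma N,\qquad R=Mr^\alpha,\qquad \Lambda=\min\{N,\max\{K,R\}\}.
\]
The classical theory covers small $N$, so our interest is in large $N$.

\begin{theorem}[Regularity criterion]\label{thm:crit}
There are $c_0,C>0$, depending only on $d$ and $p$, with the following property. If $u_0\in\cS$, $\Lambda\le c_0$ and $\|f\|_*\le c_0$, then the solution extends past time $T$, and $\sqrt t\|u(t)\|_\infty\le C$ on $(0,T]$. In particular, this holds whenever $K\le c_0$, $R\le c_0$ and $f=0$.
\end{theorem}

To compare with~\cite{AB}, let $\gamma\approx1/N$ be the small parameter of that paper. Its hypotheses are
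\[
\beta=\gamma/C_0,\qquad \ve^{1/p'}\le\gamma/(C_0\bar\ell^{\,d}),\qquad \bar\ell^{\,2}\ge C_0\log(C_0/\gamma),\qquad \ell=\bar\ell\sqrt{T_1},
\]
where $MT_1^{\alpha/2}\approx\gamma$ and $C_0$ is large. They imply
\[
K\lesssim C_0^{-1},\qquad R\lesssim\gamma\,(\gamma/C_0)^{\alpha p'/d}.
\]
Thus Theorem~\ref{thm:crit} contains \cite[Theorem~1.2]{AB}. It removes the logarithm from the condition on $\ve$ and a power of $\gamma$ from the condition on $R$. For example, when $d=3$, $p=\infty$ and $M=1$, the permitted volume of $S\cap B_\ell(x)$ increases from $O(\gamma^4)$ to a constant.

\begin{corollary}[Blow-up criterion]\label{cor:blow}
If $T^*<\infty$, $0\le t<T^*$ and $u(t)$ is $(\ve,\beta,\ell)$-sparse, then
\[
\|u(t)\|_p\max\{\Gamma\,(T^*-t)^{\alpha/2},\,r^\alpha\}>c_0 .
\]
\end{corollary}

Theorem~\ref{thm:crit} is perturbative. Our main theorem has no smallness assumption on $K$ or $R$, and gives the best constants. Define the scale-invariant quantity
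\[
[v]_p=\inf\Big\{\|g\|_{L^p(\theta\,dx)}\Big(\int\theta\Big)^{\alpha/d}:\ v=\theta g,\ \ \theta\in L^1(\R^d;[0,1])\Big\}.
\]
It satisfies $\|v\|_d\le[v]_p\le\|v\|_p|\{v\ne0\}|^{\alpha/d}$, and $[v]_\infty=\|v\|_1^{1/d}\|v\|_\infty^{1-1/d}$. Set
\[
\kappa_p=\inf\{\|v\|_p:\ T^*(v)\le1\},\qquad \rho_p=\inf\{[v]_p:\ \cG_\infty(v)=\infty\},
\]
where $v$ ranges over $L^p_\sigma$. Both constants lie in $(0,\infty]$. The first is the best constant in Leray's lower bound on $T^*$. When $d\le4$, the condition $\cG_\infty(v)=\infty$ in the second may be replaced by $T^*(v)<\infty$; see Section~\ref{sec:prelim}. The worst behavior of sparse data up to time $T$ is measured by
\[
\cW=\sup\{\cG_T(u_0):\ u_0\in\cS\}.
\]

\begin{theorem}[Sharp thresholds]\label{thm:sharp}\leavevmode
\begin{enumerate}
\item[(a)] Let $0<\kappa<\kappa_p$ and $0<\rho<\rho_p$. There are $\delta>0$ and $A<\infty$, depending only on $d,p,\kappa,\rho$, such that
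\[
K\le\kappa,\quad R\le\rho,\quad r\le\delta\sqrt T\qquad\Longrightarrow\qquad\cW\le A .
\]
\item[(b)] If $K>\kappa_p$, then $\cW=\infty$.
\item[(c)] Let $\rho>\rho_p$ and $A<\infty$. There is $N_0$ such that $R\ge\rho$ and $N\ge N_0$ imply $\cW>A$. If $d\le4$, then $N_0$ can be chosen so that they imply $\cW=\infty$.
\item[(d)] Let $p=\infty$. In {\rm(b)}, and in {\rm(c)} when $d\le4$, some $u_0\in\cS$ has $T^*(u_0)\le T$.
\end{enumerate}
\end{theorem}

Since $(r/\sqrt T)^\alpha=R/N$, the last hypothesis in (a) is automatic for large $N$. Hence, as $N\to\infty$, the region of the $(K,R)$-plane in which sparseness gives uniform regularity is, up to its boundary, the rectangle $[0,\kappa_p)\times[0,\rho_p)$. We also obtain the exact gain in time due to fine-scale sparseness.

\begin{corollary}\label{cor:time}
For fixed $M,\ve,\beta$,
\[
\lim_{\ell\to0}\ \sup\{T:\cW<\infty\}=\Big(\frac{\kappa_p}{\Gamma M}\Big)^{2/\alpha}.
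\]
\end{corollary}

Without sparseness the corresponding time is $(\kappa_p/M)^{2/\alpha}$, so the gain is the factor $\Gamma^{-2/\alpha}$. By (b), there is no gain at any scale $\ell$ when $\ve+\beta^p\ge1$.

\subsection{Examples concerning optimality}

We do not decide whether $\kappa_p$ and $\rho_p$ are finite, which is the blow-up problem without force. Moreover, for $p<\infty$, Theorem~\ref{thm:sharp} gives the failure of uniform bounds and not a singular solution. The next theorem addresses both points, at the price of the exact constants.

Its first part uses the recent blow-up theorem of OpenAI~\cite{OAI}, reproved by Lei and Ren~\cite[Corollary~1.3]{LR}, in the following form.
\begin{quote}
(B) For $d=3$ there are $f\in C_c^\infty(\R^3\times(0,\infty))$ and a smooth solution $(u,\pi)$ of \eqref{eq:NS} on $\R^3\times[0,1)$, supported in a fixed compact set in space, such that $\|u(t)\|_\infty\to\infty$ as $t\to1$.
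\end{quote}
For the second part, call a solution $U$ with datum $U_0\ne0$ \emph{backward discretely self-similar} if, for some $\mu\in(0,1)$, we have $T^*(U_0)>1-\mu^2$ and $U_0=\mu U(\mu\,\cdot\,,1-\mu^2)$.

\begin{theorem}[Singular sparse data]\label{thm:examples}\leavevmode
\begin{enumerate}
\item[(a)] Let $d=3$ and $\eta>0$. There is $C_*=C_*(p,\eta)$ such that, whenever $\Lambda\ge C_*$, there are $u_0\in\cS\cap C_c^\infty$ and a smooth force with $\|f\|_*\le\eta$ whose solution blows up by time $T$.
\item[(b)] Let $d\ge3$. Suppose that there is a backward discretely self-similar solution with datum in $L^q_\sigma$ for some finite $q\in(d,p]$. Then the same conclusion holds with $f=0$, for some $C_*$ depending on $p$ and on this solution.
\end{enumerate}
\end{theorem}

By (a), in three dimensions Theorem~\ref{thm:crit} is optimal in all of its parameters, up to the value of $c_0$. Part (b) is conditional. According to \cite[Section~1.3]{LR}, Alp\"oge and Buckmaster have announced unforced blow-up through a backward discretely self-similar profile. We do not use that announcement, and we use (B) only in Theorem~\ref{thm:examples}(a).

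\subsection{Existing literature}

The criteria of \cite{Gr,FGL} rest on analyticity and impose sparseness after a time lag. They were extended to the vorticity and to higher derivatives in \cite{BFG,GX,PG}. Those hypotheses concern the evolving solution and are not comparable with ours. The closest work is \cite{AB}, from which we take the definition and the idea of applying the heat flow to sparse data. We know of no earlier improvement of its parameters and of no converse.

Theorem~\ref{thm:crit} combines a sharper heat estimate with the bilinear estimate of Koch and Tataru~\cite{KT}. That theory does not give Theorem~\ref{thm:sharp}(a), where the data need not be small in $BMO^{-1}$ and, for $p=\infty$, may contain infinitely many large bumps.

Several of our tools are adapted from other work. Minimal blow-up constants and the associated compactness arguments appear in \cite{RS,JS,GKP}, and in subcritical spaces in \cite{Po,LOW}. Stability in $BMO^{-1}$ goes back to \cite{ADT}, and superpositions of separated flows are studied in \cite{CG}. Our examples use localized plane waves, as in convex integration~\cite{DS}. Restarting the solution in (B) to make the force small is an observation of \cite{LR}. Truncating a self-similar profile along a stable manifold of finite codimension is a familiar device; see, for example, \cite{SWZZ}.

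\section{Preliminaries}\label{sec:prelim}

Let $\cD$ denote the smooth, compactly supported, divergence-free fields. When $p=\infty$, `weak' means weak-$*$. The weak topology is metrizable on bounded sets. The rescaling $v_\lambda=\lambda v(\lambda\,\cdot)$ satisfies $\|v_\lambda\|_p=\lambda^\alpha\|v\|_p$ and $\cG_T(v_\lambda)=\cG_{\lambda^2T}(v)$. It leaves $N$, $K$ and $R$ unchanged if $\ell$ and $T$ are rescaled accordingly.

Mild solutions satisfy $u=e^{t\Delta}u_0-\cB(u,u)+\Phi f$, where
\[
\cB(u,v)=\int_0^te^{(t-s)\Delta}\PP\dv(u\otimes v)\,ds,\qquad \Phi f=\int_0^te^{(t-s)\Delta}\PP f\,ds .
\]
The kernel of $e^{t\Delta}\PP\dv$ has $L^1$ norm at most $Ct^{-1/2}$. We use the following standard facts~\cite{Ka,KNSS,Ts}.
\begin{enumerate}
\item[(F1)] The solution is unique among those with $t^{d/2p}\|u(t)\|_\infty$ locally bounded on $[0,T^*)$. It is locally bounded in $L^p$, and continuous in $L^\infty$ on $(0,T^*)$. If $T^*<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to T^*$. All of this also holds with a force.
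\item[(F2)] If $\|u_0\|_pt^{\alpha/2}\le c_p$, then $t<T^*$ and $\|u(t)\|_\infty\le Ct^{-d/2p}\|u_0\|_p$. Away from the initial time, the derivatives of a bounded solution are controlled by its supremum.
\item[(F3)] If also $\|u_0\|_d\le c_*$, then $\cG_\infty(u_0)\le C$. If also $u_0\in L^2$, then the energy inequality holds on $[0,T^*)$.
\end{enumerate}
Suppose that $d\le4$ and that $v\in L^2\cap L^p_\sigma$ has $T^*(v)=\infty$. The energy inequality and $\|u\|_d\le C\|u\|_2^{2-d/2}\|\nabla u\|_2^{d/2-1}$ give $\|u(t)\|_d\le c_*$ at some time. Hence $\cG_\infty(v)<\infty$. This justifies the remark after the definition of $\rho_p$.

The Koch--Tataru norm is
\[
\|u\|_{X_T}=\sup_{0<t\le T}\sqrt t\|u(t)\|_\infty+\sup_{x,L}\Big(\frac1{|B_L|}\int_0^{\min\{L^2,T\}}\!\!\int_{B_L(x)}|u|^2\Big)^{1/2}.
\]
By \cite{KT}, and since singular integrals map $L^\infty$ to $BMO$,
\begin{equation}\label{eq:KT}
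\|\cB(u,v)\|_{X_T}\le C_B\|u\|_{X_T}\|v\|_{X_T},\qquad \|e^{t\Delta}\PP\dv F\|_{X_\infty}\le C\|F\|_\infty .
\end{equation}
The second term of the norm is at most $\|u\|_{L^2(0,T;L^\infty)}$. Therefore, if $\sqrt s\|z(s)\|_\infty\le m(s)$ and $\tau\ge0$, then
\begin{equation}\label{eq:m}
\|z(\tau+\cdot)\|_{X_T}\le\sup_{\tau<s\le\tau+T}m(s)+\Big(\int_\tau^{\tau+T}m(s)^2\,\frac{ds}s\Big)^{1/2}.
\end{equation}
For a solution, or a difference of solutions, $t\mapsto\|u\|_{X_t}$ is continuous and tends to $0$ as $t\to0$, by (F1).

\subsection{Linear estimates}

Define weights $a\ge1\ge b>0$ as follows. If $\ve+\beta^p\ge1$, let $a=b=1$. Otherwise let $a=((1-\beta^p)/\ve)^{1/p}$ and $b=\beta(1-\ve)^{-1/p}$, which for $p=\infty$ means $a=1$ and $b=\beta$. Then
\begin{equation}\label{eq:ab}
\Gamma=\ve a+(1-\ve)b,\qquad (1-\ve)^{1/p}b\le\beta,\qquad \ve a^p+(1-\ve)b^p=1\quad(p<\infty).
\end{equation}
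It follows that $\Gamma\ge b\ge\beta$. Also $\Gamma\ge\ve^{1/p'}$, because for $p<\infty$ we have $1\le a^{p-1}\Gamma$ and $a\le\ve^{-1/p}$. Let $\cA_\lambda g(x)$ denote the average of $g$ over $B_\lambda(x)$.

\begin{lemma}\label{lem:heat}
Let $u_0\in\cS$. Then
\begin{gather}
\sqrt t\|e^{t\Delta}u_0\|_\infty\le C\Gamma Mt^{\alpha/2}+CR\min\big\{(\sqrt t/r)^\alpha,\,(r/\sqrt t)^{d-1}\big\},\label{eq:heat}\\
\|\cA_\ell u_0\|_p\le\Gamma M,\qquad \|\cA_\lambda u_0\|_p\le\Gamma M+M\big(r^d/|B_\lambda|\big)^{1/p'}\quad(\lambda\le\ell).\label{eq:avg}
\end{gather}
\end{lemma}

\begin{proof}
A ball of radius $\sqrt t$ is covered by $C(1+t^{d/2}\ell^{-d})$ balls of radius $\ell$. It therefore meets $S$ in measure at most $C(r^d+\ve t^{d/2})$. Summing against the Gaussian gives $e^{t\Delta}\one_S\le\min\{1,C\ve+C(r/\sqrt t)^d\}$. By H\"older's inequality,
\[
|e^{t\Delta}u_0|\le Ct^{-d/2p}M\big((e^{t\Delta}\one_S)^{1/p'}+\beta\big).
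\]
This proves \eqref{eq:heat}, since $d/p'-\alpha=d-1$.

The first bound in \eqref{eq:avg} is immediate if $p=\infty$ or $\ve+\beta^p\ge1$. Otherwise let $\omega=a\one_S+b\one_{S^c}$, so that $\cA_\ell\omega\le\Gamma$. H\"older's inequality gives $|\cA_\ell u_0|^p\le\Gamma^{p-1}\cA_\ell(|u_0|^p\omega^{1-p})$. Since $b^{1-p}\ge a^{1-p}$,
\[
\int|u_0|^p\omega^{1-p}\le\big(a^{1-p}(1-\beta^p)+b^{1-p}\beta^p\big)M^p=\Gamma M^p ,
\]
and the bound follows. For the second bound, use $\|\cA_\lambda(\one_{S^c}u_0)\|_p\le\beta M$, H\"older's inequality for $\one_Su_0$, and $\cA_\lambda\one_S\le r^d/|B_\lambda|$.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:weak}
Let $v_n\wto v$ in $L^p_\sigma$ and $t_n\to t_\infty\in(0,\infty)$, and suppose that $\sup_n\cG_{t_n}(v_n)<\infty$. Then, for some $h>0$ and all large $n$, the solutions $u_n$ and $u$ exist on $(0,t_\infty+h]$. There they satisfy $\|u_n(t)\|_\infty\le C't^{-d/2p}$ with $C'$ independent of $n$, and $u_n\to u$ locally uniformly. In particular, $\cG_T$ is weakly sequentially lower semicontinuous for finite $T$.
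\end{lemma}

\begin{proof}
Applying (F2) at time $0$, and with exponent $\infty$ at time $t_n$, gives $h$ and the bound. It also gives equicontinuity for $t>0$, so a subsequence converges locally uniformly. We have $e^{t\Delta}v_n\to e^{t\Delta}v$ pointwise, and dominated convergence applies to $\cB(u_n,u_n)$ because $d/p<1$. The limit is thus a mild solution with datum $v$, and (F1) identifies it with $u$.
\end{proof}

A \emph{profile} of a bounded sequence $(v_n)$ in $L^p_\sigma$ is a weak limit of translates $v_n(\cdot+x_n)$ along a subsequence.

\begin{lemma}\label{lem:prof}
Let $(v_n)$ be bounded in $L^p_\sigma$.
\begin{enumerate}
\item[(i)] If $T<\infty$ and every profile satisfies $\cG_T\le A$, then $\cG_T(v_n)\le A+1$ for large $n$.
\item[(ii)] Suppose that $(v_n)$ is also bounded in $L^q$, $1<q<\infty$, and let $\delta>0$. Then some subsequence has, up to translation, only finitely many profiles with $L^q$ norm at least $\delta$.
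\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise, along a subsequence, there is a first time $t_n\le T$ at which $\sqrt t\|u_n(t)\|_\infty=A+1$. By (F2), the times $t_n$ stay away from $0$. Choose $x_n$ with $\sqrt{t_n}|u_n(x_n,t_n)|\ge A+\frac12$. Lemma~\ref{lem:weak}, applied to a subsequence of $v_n(\cdot+x_n)$, yields a profile with $\cG_T\ge A+\frac12$.

(ii) Consider a subsequence and points $x_n^1,\dots,x_n^J$ such that $|x_n^i-x_n^j|\to\infty$ for $i\ne j$, and $v_n(\cdot+x_n^j)\wto v^j$ with $\|v^j\|_q\ge\delta$. Lower semicontinuity on disjoint balls gives $J\delta^q\le\sup_n\|v_n\|_q^q$. We may therefore take $J$ maximal. Suppose that points $x_n$ produce a profile of this subsequence with norm at least $\delta$. By maximality, $x_n-x_n^j$ has a convergent subsequence for some $j$, so the profile is a translate of $v^j$.
\end{proof}

For $p<\infty$, the space $\cD$ is dense in $L^p_\sigma$. For $p=\infty$ we use a substitute.

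\begin{lemma}\label{lem:infty}\leavevmode
\begin{enumerate}
\item[(i)] Every $v\in L^\infty_\sigma$ is a weak limit of fields in $\cD$ of norm at most $\|v\|_\infty$. If $v$ is smooth and vanishes at infinity, it is a uniform limit of fields in $\cD$.
\item[(ii)] Let $(v_n)\subset\cD$ be bounded in $L^\infty$, and let $L,T\in(0,\infty)$. There is a sum $v^\star$ of translates of the $v_n$, with supports at mutual distances greater than $L$, such that $\cG_T(v^\star)\ge\sup_n\cG_T(v_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By mollification we may assume that $v$ is smooth. The antisymmetric matrix
\[
\Psi(x)=\int_0^1s^{d-2}\big(v(sx)\otimes x-x\otimes v(sx)\big)\,ds
\]
satisfies $\partial_j\Psi_{ij}=v_i$ and $|\Psi|\le C|x|\|v\|_\infty$. Let $\chi_k(x)=\chi(k^{-1}\log|x|)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Then $\dv(\chi_k\Psi)\in\cD$, and it equals $\chi_kv+O(1/k)$ uniformly. Multiplying by constants tending to $1$ gives the bound on the norm.

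(ii) List the $v_n$ as $w_1,w_2,\dots$, each infinitely often, and let $\supp w_k\subset B_{L_k}$. Choose $x_k$ so that the balls $B_{L_k+k+L}(x_k)$ are disjoint, and put $v^\star=\sum_kw_k(\cdot-x_k)$. Each $v_n$ is a weak limit of translates of $v^\star$, so Lemma~\ref{lem:weak} applies.
\end{proof}

Let $\cK_\rho$ be the set of $v\in L^p_\sigma$ of the form $v=\theta g$, with $0\le\theta\le1$, $\int\theta\le1$ and $\|g\|_{L^p(\theta\,dx)}\le\rho$. Its elements satisfy $[v]_p\le\rho$, and $\|v\|_q\le\rho$ for $1\le q\le p$. We record a closure property.

\begin{lemma}\label{lem:closure}
Suppose that $0\le\theta_n\le1$, $\|g_n\|_{L^p(\theta_ndx)}\le\rho$, and $\limsup_n\int_{B_L}\theta_n\le1$ for every $L$. If $\theta_ng_n\wto v\in L^p_\sigma$, then $v\in\cK_\rho$.
\end{lemma}

\begin{proof}
Along a subsequence, $\theta_n\wto\theta$ in $L^\infty$, with $0\le\theta\le1$ and $\int\theta\le1$. For $\phi\in C_c$, H\"older's inequality gives, in the limit, $|\int v\cdot\phi|\le\rho\|\phi\|_{L^{p'}(\theta\,dx)}$. The Riesz representation theorem provides $g$.
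\end{proof}

\begin{lemma}[Uniform bounds below the thresholds]\label{lem:unif}
If $\kappa<\kappa_p$, then $\cG_1$ is bounded on $\{v\in L^p_\sigma:\|v\|_p\le\kappa\}$. If $\rho<\rho_p$, then $\cG_\infty$ is bounded on $\cK_\rho$.
\end{lemma}

\begin{proof}
Suppose that $\|v_n\|_p\le\kappa$ and $\cG_1(v_n)\to\infty$. Let $p<\infty$, and apply Lemma~\ref{lem:prof}(ii) with $q=p$ and $\delta=c_p$. The finitely many large profiles have $\cG_1<\infty$ because $\kappa<\kappa_p$. The others have $\cG_1\le C$ by (F2). This contradicts Lemma~\ref{lem:prof}(i).

If $p=\infty$, Lemmas~\ref{lem:infty}(i) and~\ref{lem:weak} allow us to take $v_n\in\cD$. Then $\|v^\star\|_\infty\le\kappa$ and $\cG_1(v^\star)=\infty$, again a contradiction.

Next suppose that $v_n\in\cK_\rho$ and $\cG_\infty(v_n)\to\infty$. All profiles lie in $\cK_\rho$ by Lemma~\ref{lem:closure}, so each has $\cG_\infty<\infty$. Apply Lemma~\ref{lem:prof}(ii) with $q=d$ and $\delta=c_*$. By (F3), all profiles of a subsequence obey a common bound $\cG_\infty\le A$. Fix $\tau$ so large that $\rho^{2/d}((A+1)/\sqrt\tau)^{1-2/d}\le c_*$. For large $n$ we have $\cG_{2\tau}(v_n)\le A+1$, and interpolation with the energy inequality gives $\|u_n(\tau)\|_d\le c_*$. Now (F3), applied from time $\tau$, bounds $\sqrt t\|u_n(t)\|_\infty$ for $t\ge2\tau$. This is a contradiction.
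\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
Let $\kappa<\kappa_p$. There are $\eta_0,A_0>0$ such that, for $v,\bar v\in L^p_\sigma$,
\[
\|\bar v\|_pT^{\alpha/2}\le\kappa,\quad\|e^{t\Delta}(v-\bar v)\|_{X_T}\le\eta_0\qquad\Longrightarrow\qquad\cG_T(v)\le A_0 .
\]
\end{lemma}

\begin{proof}
Rescale to $T=1$. Let $u,U$ be the solutions with data $v,\bar v$, and put $w=u-U$. Lemma~\ref{lem:unif} and (F2) give $\|U(t)\|_\infty\le At^{-d/2p}$ on $(0,1]$, with $A=A(\kappa)$. Choose $t_0=t_0(\kappa)\le1$ so that $4C_B\|U\|_{X_{t_0}}\le1$. For $t\le t_0$ with $t<T^*(v)$, \eqref{eq:KT} gives
\[
\|w\|_{X_t}\le2\eta_0+2C_B\|w\|_{X_t}^2 .
\]
If $\eta_0<1/(16C_B)$, continuity yields $T^*(v)>t_0$ and $\|w\|_{X_{t_0}}\le4\eta_0$. On $[t_0,1]$, for as long as $\|w\|_\infty\le1$,
\[
\|w(t)\|_\infty\le4\eta_0t_0^{-1/2}+C(\kappa)\int_{t_0}^t(t-s)^{-1/2}\|w(s)\|_\infty\,ds .
\]
By the singular Gr\"onwall inequality, $\|w(t)\|_\infty\le C(\kappa)\eta_0\le\frac12$ for small $\eta_0$. The bound therefore persists up to time $1$.
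\end{proof}

\section{Main results}

\subsection{Sparseness in physical space}

\begin{proof}[Proof of Theorem~\ref{thm:crit} and Corollary~\ref{cor:blow}]
By \eqref{eq:heat} and \eqref{eq:m}, we have $\|e^{t\Delta}u_0\|_{X_T}\le C(K+R)$. The usual heat estimate and \eqref{eq:m} bound the same norm by $CN$. It is therefore at most $C\Lambda$.

For $q\in\{2d,\infty\}$,
\[
\|\Phi f(t)\|_q\le C\|f\|_*\int_0^t(t-s)^{-\frac34+\frac d{2q}}s^{-\frac34}\,ds=C\|f\|_*\,t^{-\frac12+\frac d{2q}} .
\]
By H\"older's inequality, the average of $|\Phi f(t)|^2$ over a ball of radius $L$ is at most $C\|f\|_*^2L^{-1}t^{-1/2}$. Hence $\|\Phi f\|_{X_\infty}\le C\|f\|_*$.

For $t\le T$ with $t<T^*$ we obtain $\|u\|_{X_t}\le Cc_0+C_B\|u\|_{X_t}^2$. If $c_0$ is small, continuity gives $\|u\|_{X_t}\le2Cc_0$, and so $T^*>T$. The corollary follows by applying the theorem to $u(t)$ with $T=T^*-t$.
\end{proof}

The proof of the sharp criterion separates two time scales. On the scale $r^2$, the flow inside $S$ is fully nonlinear, but it decays because $R<\rho_p$. On the scale $T$, only a local average of the datum survives.

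\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Suppose that the statement fails. After rescaling to $r_n=1$, we find sparse data $v_n$, with sets $S_n$ and solutions $u_n$, such that
\[
M_n\le\rho,\qquad T_n\to\infty,\qquad \Gamma_nM_nT_n^{\alpha/2}\le\kappa,\qquad \cG_{T_n}(v_n)\to\infty .
\]
In this proof, constants may depend on $\rho$, but not on $n$ or $\tau$.

\emph{Step 1: Short times.} Since $\Gamma_nM_n\to0$, we may assume that $M_n\to0$ or $\Gamma_n\to0$. In the first case every profile vanishes. In the second case $\beta_n,\ve_n\to0$, and $\ell_n\to\infty$ because $\ve_n|B_{\ell_n}|=1$. Thus $\|v_n\|_{L^p(S_n^c)}\to0$. Also, for fixed $L$ and large $n$, every ball of radius $L$ meets $S_n$ in measure at most $1$. We apply Lemma~\ref{lem:closure} to translates of $\one_{S_n}v_n$. In both cases, every profile of $(v_n)$ lies in $\cK_\rho$.

Let $A=\sup_{\cK_\rho}\cG_\infty$, which is finite by Lemma~\ref{lem:unif}. By Lemma~\ref{lem:prof}(i), for each fixed $\tau$,
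\begin{equation}\label{eq:short}
\cG_{2\tau}(v_n)\le A+1\qquad\text{for large }n .
\end{equation}

\emph{Step 2: The accumulated stress is small.} Duhamel's formula gives
\[
e^{t\Delta}u_n(\tau)=e^{(t+\tau)\Delta}v_n-e^{t\Delta}\PP\dv F_n,\qquad F_n=\int_0^\tau e^{(\tau-s)\Delta}(u_n\otimes u_n)(s)\,ds .
\]
We claim that
\begin{equation}\label{eq:stress}
\limsup_n\|F_n\|_\infty\le C\tau^{\frac1d-\frac12}.
\end{equation}
Take a subsequence realizing the limit superior, and points $x_n$ with $|F_n(x_n)|\ge\frac12\|F_n\|_\infty$. Along a further subsequence, $v_n(\cdot+x_n)$ converges weakly to an element of $\cK_\rho$, whose solution we call $u$. By \eqref{eq:short}, Lemma~\ref{lem:weak} and dominated convergence,
\[
\lim_n|F_n(x_n)|\le\int_0^\tau\big\|e^{(\tau-s)\Delta}|u(s)|^2\big\|_\infty\,ds\le C\int_0^\tau(\tau-s)^{-1/2}\|u(s)\|_{2d}^2\,ds .
\]
We have $\|u(s)\|_2\le\rho$ and $\|u(s)\|_\infty\le As^{-1/2}$. Hence $\|u(s)\|_{2d}^2\le Cs^{-1+1/d}$, and \eqref{eq:stress} follows.

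\emph{Step 3: The average.} Put $\lambda_n=\min\{\ell_n,T_n^{1/4}\}$ and $\bar v_n=e^{\tau\Delta}\cA_{\lambda_n}v_n\in L^p_\sigma$. Whichever value $\lambda_n$ takes, \eqref{eq:avg} gives
\begin{equation}\label{eq:mean}
\|\bar v_n\|_pT_n^{\alpha/2}\le\kappa+CT_n^{\frac\alpha2-\frac d{4p'}}=\kappa+o(1),
\end{equation}
since $d/p'=d-1+\alpha>2\alpha$.

By Taylor's theorem and the symmetry of the ball, $\|(1-\cA_\lambda)g\|_\infty\le C\min\{\|g\|_\infty,\lambda^2\|\nabla^2g\|_\infty\}$. Together with \eqref{eq:heat}, this yields
\begin{align*}
\sqrt s\,\|e^{s\Delta}(1-\cA_{\lambda_n})v_n\|_\infty
&\le C\min\{1,\lambda_n^2/s\}\sqrt s\,\|e^{s\Delta/2}v_n\|_\infty\\
&\le C\Gamma_nM_ns^{\alpha/2}\min\{1,\lambda_n^2/s\}+Cs^{-(d-1)/2}.
\end{align*}
Using \eqref{eq:m} and \eqref{eq:KT}, we conclude that
\begin{equation}\label{eq:diff}
\|e^{t\Delta}(u_n(\tau)-\bar v_n)\|_{X_\infty}\le C\Gamma_nM_n\lambda_n^\alpha+C\tau^{-(d-1)/2}+C\|F_n\|_\infty .
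\end{equation}
The first term on the right is at most $C\kappa T_n^{-\alpha/4}$, which tends to $0$.

\emph{Step 4: Long times.} Fix $\kappa'\in(\kappa,\kappa_p)$, and let $\eta_0,A_0$ be the constants of Lemma~\ref{lem:stab} for $\kappa'$. Since $d\ge3$, \eqref{eq:stress} allows us to fix $\tau$ so that the right side of \eqref{eq:diff} is less than $\eta_0$ for large $n$. By \eqref{eq:mean} and Lemma~\ref{lem:stab}, $\cG_{T_n}(u_n(\tau))\le A_0$. Thus $\sqrt t\|u_n(t)\|_\infty\le\sqrt2A_0$ for $2\tau\le t\le T_n$. With \eqref{eq:short}, this contradicts $\cG_{T_n}(v_n)\to\infty$.
\end{proof}

\subsection{Frequency sparseness}

Let $\Delta_{<J}$ be the Littlewood--Paley projection to frequencies below $2^J$. The frequency criterion of \cite[Section~3.2]{AB} asks for $M2^{-J\alpha}\approx\gamma^{1+\alpha}$. This power of $\gamma$ can also be removed.

\begin{corollary}
Let $\kappa<\kappa_p$. There is $\delta>0$ such that $T^*(u_0)>T$ whenever $u_0\in L^p_\sigma$ satisfies $\|\Delta_{<J}u_0\|_pT^{\alpha/2}\le\kappa$ and $\|u_0\|_p2^{-J\alpha}\le\delta$.
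\end{corollary}

\begin{proof}
The dyadic blocks obey $\|e^{t\Delta}\dot\Delta_ju_0\|_\infty\le C2^{jd/p}e^{-c4^jt}\|u_0\|_p$. By \eqref{eq:m}, their $X_\infty$ norms are at most $C2^{-j\alpha}\|u_0\|_p$. Sum over $j\ge J$, and apply Lemma~\ref{lem:stab} with $\bar v=\Delta_{<J}u_0$.
\end{proof}

\section{Examples}

The examples come from the observation that the weak closure of $\cS$ is large. We first show how to concentrate a divergence-free field onto thin sheets.

\begin{lemma}\label{lem:sheets}
Let $v$ be smooth and divergence free, and let $\Omega$ be a closed cube. Let $\theta,\mathsf a,\mathsf b$ be continuous on $\Omega$, with $0<\theta<1$, $0\le\mathsf b\le1\le\mathsf a$ and $\theta\mathsf a+(1-\theta)\mathsf b=1$. Then there are $w_n\in\cD$ supported in $\Omega$ and sets $S_n\subset\Omega$ such that $w_n\wto0$ and $\one_{S_n}\wto\theta\one_\Omega$ in $L^\infty$, and
\[
|v+w_n|\le(\mathsf a\one_{S_n}+\mathsf b\one_{S_n^c})|v|+o(1)\qquad\text{uniformly on }\Omega .
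\]
Moreover, $\cA_\ell\one_{S_n}\to\cA_\ell(\theta\one_\Omega)$ uniformly.
\end{lemma}

\begin{proof}
Divide $\Omega$ into $n^d$ equal cubes $Q$. A subscript $Q$ denotes the value at the center of $Q$. Mollifying a step function gives a smooth $1$-periodic function $h$ with mean $1$ and $\mathsf b_Q\le h\le\mathsf a_Q$, which equals $\mathsf b_Q$ outside a periodic set $I$ of density between $\theta_Q$ and $\theta_Q+1/n$. Let $H$ be a periodic primitive of $h-1$. Choose a unit vector $\xi\perp v_Q$, and a cutoff $\chi\in C_c^\infty(Q;[0,1])$ equal to $1$ outside a subset of $Q$ of measure at most $|Q|/n$. On $Q$, set
\[
w_n=\dv\Big[\frac{\chi H(m\xi\cdot x)}m\,(v_Q\otimes\xi-\xi\otimes v_Q)\Big]=\chi\,\big(h(m\xi\cdot x)-1\big)v_Q+O(1/m).
\]
This field is divergence free, by antisymmetry, and has mean zero on $Q$. Let $S_n\cap Q$ be the set where $\chi\ne1$ or $m\xi\cdot x\in I$. Take $m$ so large that the error term is at most $1/n$, and that $|S_n\cap Q|/|Q|$ is within $3/n$ of $\theta_Q$. The two weak limits follow.

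Up to the error term, $v_Q+w_n=(1-\chi+\chi h)v_Q$. The factor lies in $[\mathsf b_Q,\mathsf a_Q]$ and equals $\mathsf b_Q$ off $S_n$. The pointwise bound now follows from uniform continuity. Finally, the functions $\cA_\ell\one_{S_n}$ converge pointwise, are equicontinuous, and have a common compact support.
\end{proof}

Call a sequence $(y_n)\subset\cD$ with a common compact support \emph{admissible} if there are sets $S_n$ with
\[
\limsup_n\|y_n\|_p<M,\qquad\limsup_n\|y_n\|_{L^p(S_n^c)}<\beta M,\qquad\limsup_n\|\cA_\ell\one_{S_n}\|_\infty<\ve .
\]
Such a sequence can be normalized as follows. Fix $x_0$ away from the common support, and take $\phi_n\in\cD$ supported in $B_{1/n}(x_0)$ with $\|\phi_n\|_p=1$. Put
\begin{equation}\label{eq:normalize}
y_n^\sharp=y_n+(M^p-\|y_n\|_p^p)^{1/p}\phi_n ,
\end{equation}
where the coefficient is $M$ if $p=\infty$. Adding $B_{1/n}(x_0)$ to $S_n$ shows that $y_n^\sharp\in\cS\cap\cD$ for large $n$. Also $y_n^\sharp-y_n\wto0$.

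\begin{proposition}\label{prop:closure}
A field $v\in L^p_\sigma$ is a weak limit of fields in $\cS\cap\cD$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\|v\|_p\le\Gamma M$;
\item[(ii)] $v=\theta g$, with $0\le\theta\le1$, $\int\theta\le r^d$ and $\|g\|_{L^p(\theta\,dx)}\le M$.
\end{enumerate}
If $v\in\cD$ and $\|v\|_p<\Gamma M$, then $v$ is the weak limit of an admissible sequence.
\end{proposition}

\begin{proof}
(i) By density, or Lemma~\ref{lem:infty}(i), it suffices to prove the last assertion. Choose $\ve'<\ve$ with $\|v\|_p<\Gamma'M$, where $\Gamma'=\Gamma(\ve',\beta)$. Let $a',b'$ be the corresponding weights. Apply Lemma~\ref{lem:sheets} on a cube containing $\supp v$, with $\theta=\ve'$, $\mathsf a=a'/\Gamma'$ and $\mathsf b=b'/\Gamma'$. By \eqref{eq:ab}, the fields $y_n=v+w_n$ satisfy
\[
\limsup_n\|y_n\|_p\le\|v\|_p/\Gamma'<M,\qquad\limsup_n\|y_n\|_{L^p(S_n^c)}\le\beta\|v\|_p/\Gamma'<\beta M .
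\]
Also $\limsup_n\|\cA_\ell\one_{S_n}\|_\infty\le\ve'$. So $(y_n)$ is admissible.

(ii) We may assume that $v\ne0$. Replace $(v,\theta)$ by $((1-s)^2e^{s\Delta}v,\,(1-s)e^{s\Delta}\theta)$, with $s>0$ small. We have $|e^{s\Delta}v|^p\le(e^{s\Delta}\theta)^{p-1}e^{s\Delta}(\theta|g|^p)$, or $|e^{s\Delta}v|\le Me^{s\Delta}\theta$ if $p=\infty$. We may therefore assume that $v$ and $\theta$ are smooth, that $v$ vanishes at infinity, and that
\[
0<\theta<1,\qquad\int\theta<r^d,\qquad\|g\|_{L^p(\theta\,dx)}<M .
\]
Choose a cube $\Omega$ and $\tilde v\in\cD$ so that $\delta=\|v\|_{L^p(\Omega^c)}+\|\tilde v-v\|_p$ is as small as we wish. Apply Lemma~\ref{lem:sheets} to $v$ with $\mathsf a=1/\theta$ and $\mathsf b=0$, and put $y_n=\tilde v+w_n$. Then
\[
\limsup_n\|y_n\|_p\le\|g\|_{L^p(\theta\,dx)}+\delta,\qquad\limsup_n\|y_n\|_{L^p(S_n^c)}\le\delta ,
\]
and $\cA_\ell(\theta\one_\Omega)\le|B_\ell|^{-1}\int\theta<\ve$. For small $\delta$ the sequence is admissible, and it converges weakly to $\tilde v$. Now let $\delta\to0$.
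\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)--(d) and Corollary~\ref{cor:time}]
(b) By scaling and the definition of $\kappa_p$, there is $v$ with $\|v\|_p\le\Gamma M$ and $\cG_T(v)=\infty$. Proposition~\ref{prop:closure}(i) and Lemma~\ref{lem:weak} give $v_n\in\cS\cap\cD$ with $\cG_T(v_n)\to\infty$.

(c) Choose $v=\theta g$ with $\cG_\infty(v)=\infty$, $\|g\|_{L^p(\theta\,dx)}=1$ and $(\int\theta)^{\alpha/d}\le\rho$. If $R\ge\rho$, then $v_\lambda$ with $\lambda=M^{1/\alpha}$ satisfies the hypothesis of Proposition~\ref{prop:closure}(ii). Hence
\[
\cW\ge\sup_{\cS\cap\cD}\cG_T\ge\cG_T(v_\lambda)=\cG_{N^{2/\alpha}}(v).
\]
The right side tends to $\infty$ with $N$. If $d\le4$, then $T^*(v)<\infty$, and the right side is infinite once $N^{2/\alpha}\ge T^*(v)$.

(d) Carry out (b) or (c) with a slightly smaller $\beta$. This gives sparse fields $v_n\in\cD$ with $\cG_T(v_n)\to\infty$, whose sets $S_n$ may be taken inside $\supp v_n$. Apply Lemma~\ref{lem:infty}(ii) with $L=2\ell$. A ball of radius $\ell$ meets at most one of the supports. So $v^\star\in\cS$, and $\cG_T(v^\star)=\infty$.

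For the corollary, (b) gives the upper bound for every $\ell$. Part (a) gives the lower bound, since $r\to0$ and $R\to0$ as $\ell\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
In each part we find $V_0\in\cD\setminus\{0\}$ and a force of norm at most $\eta/2$, equal to zero in (b), whose solution $V$ blows up at time $1$. We then choose
\[
C_*>\|V_0\|_p\max\{1,|\supp V_0|^{\alpha/d}\}.
\]
Suppose first that $N,R\ge C_*$. Rescale $V_0$, together with the force, so that its $L^p$ norm is $M$. Its support then has measure at most $r^d$, so it belongs to $\cS$. It blows up by time $T$.

It remains to treat $K\ge C_*$. By scaling we may take $T=1$, so that $\|V_0\|_p<\Gamma M$. Proposition~\ref{prop:closure} gives an admissible sequence $y_n\wto V_0$. We must turn this approximation into an exact singular solution.

\emph{Part (a).} Restart the solution in (B) at time $1-h$, and cut off the force smoothly between the elapsed times $h$ and $2h$. The new force has norm $O(h^{3/4})$. Taking $h$ small and rescaling gives $V_0$, $V$ and a force $f$ as required.

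Let $z_n=e^{t\Delta}(y_n^\sharp-V_0)$, and let $\chi\in C_c^\infty([0,1))$ satisfy $\chi(0)=1$. The field $V+\chi(t)z_n$ has datum $y_n^\sharp\in\cS$ and blows up at time $1$. It is smooth, decays rapidly in space, and solves \eqref{eq:NS} with the smooth force
\[
f_n=f+\chi'z_n+\chi\,(V\cdot\nabla z_n+z_n\cdot\nabla V)+\chi^2z_n\cdot\nabla z_n .
\]
The data of $z_n$ have a common compact support and converge weakly to $0$. They therefore tend to $0$ in $H^{-1}$, and $z_n\to0$ in $H^2$ uniformly on $[t_1,1]$ for each $t_1>0$.

These data are also bounded in $L^1\cap L^q$, where $q=\min\{p,4\}>3$. Using $\|z_n\cdot\nabla z_n\|_2\le\|z_n\|_6\|\nabla z_n\|_3$ and the heat estimates, we obtain
\[
t^{3/4}\|f_n(t)-f(t)\|_2\le C\big(t^{1/4}+t^{\frac12-\frac3{2q}}\big)
\]
uniformly in $n$. The right side tends to $0$ with $t$. Hence $\|f_n-f\|_*\to0$, and any large $n$ gives the example.

\emph{Part (b).} Define $\cF(v)=\mu\,u(\mu\,\cdot\,,1-\mu^2)$ on the open set $\{v\in L^q_\sigma:T^*(v)>1-\mu^2\}$. This map is smooth, and $\cF(U_0)=U_0$. If $\cF^k(v)\to U_0$, then $\|u(1-\mu^{2k})\|_q\to\infty$, so $T^*(v)=1$.

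The derivative $D\cF(U_0)$ is the sum of a rescaled heat operator, of norm at most $\mu^{1-d/q}<1$, and a compact operator. To see the compactness, let the data of the linearized equation $z=e^{t\Delta}z_0-\cB(U,z)-\cB(z,U)$ tend weakly to $0$. The solutions satisfy $\|z(t)\|_\infty\le Ct^{-d/2q}\|z_0\|_q$, and so they tend to $0$ pointwise. By dominated convergence, $\cB(U,z)+\cB(z,U)\to0$ in $L^q$.

We can therefore choose $\vartheta\in(\mu^{1-d/q},1)$ so that $D\cF(U_0)$ has no spectrum of modulus $\vartheta$. The spectral projections $P_s$ and $P_u$, for the interior and exterior of this circle, split $L^q_\sigma=E_s\oplus E_u$ with $\dim E_u<\infty$. The strong stable manifold theorem~\cite[Section~5]{HPS} gives a $C^1$ map $\varphi$ from a neighborhood of $0$ in $E_s$ to $E_u$, with $\varphi(0)=0$ and $D\varphi(0)=0$, such that $\cF^k(v)\to U_0$ whenever $v-U_0$ lies on the graph of $\varphi$. Wherever $\cF(v)$ is close to $U_0$, set
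\[
H(v)=P_u(\cF(v)-U_0)-\varphi\big(P_s(\cF(v)-U_0)\big).
\]
Every zero of $H$ has $T^*=1$, and $DH(U_0)=P_uD\cF(U_0)$ maps onto $E_u$. By density, there is a finite-dimensional space $E\subset\cD$ which $DH(U_0)$ maps isomorphically onto $E_u$. Approximate $U_0$ by an element of $\cD$, and correct it within $E$ by the implicit function theorem. This gives $V_0\in\cD$ with $H(V_0)=0$ and $DH(V_0)|_E$ invertible.

Now let $y_n\wto V_0$ be the admissible sequence above. Let $D\subset E$ be a small closed ball about $0$. Then $(y_n+e)$ is admissible uniformly in $e\in D$, and $e\mapsto H(V_0+e)$ has $0$ as its only zero in $D$, with degree $\pm1$. Put $v_n(e)=(y_n+e)^\sharp$, using the same $\phi_n$ in \eqref{eq:normalize} for all $e$. For large $n$, this is a continuous map from $D$ to $\cS\cap\cD$.

If $e_n\to e$, then $v_n(e_n)\wto V_0+e$ in $L^q$, with a common compact support. The heat flows therefore converge in $L^q$ for each $t>0$. Let $u_n,u$ be the corresponding solutions, on a common interval $[0,t_0]$ given by (F2). The bounded function $\psi(t)=\limsup_n\|u_n(t)-u(t)\|_q$ satisfies
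\[
\psi(t)\le C\int_0^t(t-s)^{-1/2}s^{-d/2q}\psi(s)\,ds\qquad(0<t\le t_0),
\]
and so it vanishes. Continuous dependence from time $t_0$ gives $\cF(v_n(e_n))\to\cF(V_0+e)$. Consequently $H(v_n(e))$ is defined for large $n$, and converges to $H(V_0+e)$ uniformly on $D$. By the stability of the Brouwer degree, $H(v_n(e))=0$ for some $n$ and some $e\in D$. This datum belongs to $\cS\cap\cD$ and blows up at time $1$.
\end{proof}

\end{document}
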